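\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\PW{\mathrm{PW}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fd{\mathfrak d}
\newcommand\fp{\mathfrak p}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\dive{div}

\begin{document}

\title[Paley--Wiener theorems on homogeneous spaces]
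{Paley--Wiener Theorems\\ for the Laplacian\\ on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of the finite propagation theorem of Cheeger, Gromov and Taylor on every noncompact homogeneous Riemannian manifold. If $F$ is continuous and of polynomial growth, the kernel of $F(\sqrt\Delta)$ is supported within distance $R$ of the diagonal if and only if $F$ agrees on the spectrum with an even entire function of exponential type at most $R$. No commutativity assumption is made.

The same holds for a class of sublaplacians, and for manifolds with a homogeneous limit at infinity. The proof rests on a general criterion: on a complete noncompact manifold whose spectrum is a half-line, the Paley--Wiener theorem is equivalent to a Bernstein inequality.
\end{abstract}

\maketitle

\section{Introduction}

The spherical transform of a Gelfand pair identifies invariant convolution operators with joint spectral multipliers of the invariant differential operators. A Paley--Wiener theorem says which multipliers have compactly supported kernels. For the Heisenberg group $H_n$, Astengo, Di Blasio and Ricci \cite{ADR} proved that these multipliers extend to entire functions, and characterized them by real variable conditions. The extension is obtained by integrating the kernel against spherical functions with complex eigenvalues.

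Most homogeneous spaces have no spherical functions. They still have a Laplacian, however, and its functional calculus is a commutative algebra of invariant operators. In this paper we prove the Paley--Wiener theorem for that algebra.

The model is the theorem for radial distributions on $\R^n$. Write $\PW_R$ for the space of even entire functions $\Phi$ such that, for some $C$ and $N$,
\begin{equation}\label{pw}
|\Phi(\la)|\le C\,(1+|\la|)^N e^{R|\mathrm{Im}\,\la|}\qquad\forall\la\in\C .
\end{equation}
For a continuous function $F$ of polynomial growth, the Euclidean theorem consists of two implications:
\begin{enumerate}
\item[(i)] if $F$ agrees on the spectrum of $\sqrt\Delta$ with a function in $\PW_R$, then the kernel of $F(\sqrt\Delta)$ is supported where $d(x,y)\le R$;
\item[(ii)] if the kernel of $F(\sqrt\Delta)$ is supported where $d(x,y)\le R$, then $F$ agrees on the spectrum with a function in $\PW_R$.
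\end{enumerate}
Statement (i) is true on every complete Riemannian manifold \cite{CGT}, and for sublaplacians \cite{Me}. Statement (ii) is not a general fact. It fails on some flat tori and on some complete noncompact manifolds (Remark~\ref{r1}).

Our main result, Theorem~\ref{main}, is that
\begin{quote}
\emph{statement {\rm (ii)} holds, with the same $R$, on every connected noncompact homogeneous Riemannian manifold.}
\end{quote}
In particular it holds for every left-invariant metric on every noncompact connected Lie group. The algebra of functions of $\Delta$ with compactly supported kernel is therefore always the same, namely the convolution algebra of even compactly supported distributions on the line. The continuity of $F$ cannot be replaced by measurability (Remark~\ref{r2}).

If the group is amenable and has $\R$ as a quotient, (ii) follows by evaluating the kernel on characters. The difficulty lies with the other groups, for instance semisimple groups and motion groups with a general left-invariant metric. Perturbation theory then continues $F$ analytically along the eigenvalues of $\Delta$ in a family of representations. But these eigenvalues have branch points, and the continuation might be multivalued. We do not continue $F$ at all. The proof has three steps:
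\begin{enumerate}
\item[(a)] we transfer the problem to a cylinder $M\times\R$ with $M$ compact, and show that the multipliers in (ii) satisfy an estimate of Bernstein type;
\item[(b)] using this estimate and a wave which runs along a long minimizing geodesic, we show that the square-integrable functions in $\PW_R$ have \emph{finite codimension} in a Hilbert space of such multipliers;
\item[(c)] it follows that a rapidly decreasing multiplier is a function in $\PW_R$ divided by a polynomial, and unique continuation removes the poles.
\end{enumerate}
Steps (b) and (c) use no symmetry. They give a necessary and sufficient condition for (ii) on any complete noncompact manifold whose spectrum is a half-line (Theorem~\ref{crit}).

The method also applies to sublaplacians which are elliptic modulo a suitable amenable subgroup (Theorem~\ref{sub}). We do not obtain (ii) for all sublaplacians; Remark~\ref{r3} says where the argument stops.

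Paley--Wiener theorems containing (ii) are known where a spherical transform is available. See Helgason \cite{He} and Gangolli \cite{Ga} for symmetric spaces, Koornwinder \cite{Ko} for the Jacobi transform, Anker, Damek and Yacoub \cite{ADY} for Damek--Ricci spaces, and Peyerimhoff and Samiou \cite{PS} for harmonic manifolds. The closest work outside that setting is by Martini, Ricci and Tolomeo \cite{MRT}. They ask whether a continuous multiplier with Schwartz kernel is a Schwartz function, and prove that it is on groups of polynomial growth having $\R$ or the plane motion group as a quotient.

The use of the lowest eigenvalue in a family of representations comes from \cite{MRT}. The transference of continuous multipliers, and the use of analytic families with compact resolvent, go back to Ludwig and M\"uller \cite{LM}. Step (b) uses a classical progressing wave, and is close in spirit to the transformation operators of Gelfand and Levitan \cite{GL}.

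Section~2 fixes the notation and makes a first reduction. In Section~3 we construct the wave, and in Section~4 we prove the general criterion. The criterion is verified for cylinders in Section~5 and transferred to homogeneous spaces in Section~6. Section~7 contains consequences and counterexamples.

\section{Notation}

We consider operators $L$ of two kinds.

\smallskip
(R) The manifold $X$ is connected, complete and Riemannian, with distance $d$. We take $L=\Delta+W$, where $\Delta=-\dive\nabla$ and $W$ is real, smooth and bounded. We assume that $L\ge0$.

\smallskip
(S) The manifold is $G/H$, where $G$ is a connected Lie group and $H$ is a compact subgroup. We are given an $\Ad(H)$-invariant subspace $\fd$ of $\fg$ with an invariant inner product, such that $\fd\cap\fh=0$ and $\fd+\fh$ generates $\fg$. If $\{X_j\}$ is an orthonormal basis of $\fd$, the sublaplacian
$$
L=-\sum_j X_j^2
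$$
acts on right $H$-invariant functions. We use the right Haar measure, and $d$ is the $G$-invariant control distance. On these functions $L$ coincides with
$$
\mathcal L=-\sum_jX_j^2-\sum_iZ_i^2,
$$
where $\{Z_i\}$ is an orthonormal basis of $\fh$ for an $\Ad(H)$-invariant inner product.

\smallskip
In both cases $L$ is essentially self-adjoint on the space $\cD$ of test functions. We put $A=\sqrt L$ and denote by $\Sigma$ the spectrum of $A$.

For $R\ge0$, let $\cA_R$ be the space of continuous functions $F$ of polynomial growth on $\Sigma$ such that
$$
\langle F(A)u,v\rangle=0\qquad\text{if }u,v\in\cD\text{ and }d(\supp u,\supp v)>R .
$$
For such $F$ the operator $F(A)$ maps $\cD$ into itself. Hence $\cA_R\,\cA_{R'}\subset\cA_{R+R'}$. The space $\cA_R$ is stable under multiplication by $\la^2$ and under uniform limits.

The elements of $\PW_R$ are the functions
\begin{equation}\label{cos}
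\Phi(\la)=\int_\R h(t)\cos(t\la)\,dt ,
\end{equation}
where $h$ is an even distribution supported in $[-R,R]$. Since the wave equation has unit propagation speed \cite{CGT,Me}, we have $\PW_R|_\Sigma\subset\cA_R$. We say that $L$ has the \emph{Paley--Wiener property} if
$$
\cA_R=\PW_R|_\Sigma\qquad\forall R\ge0 .
$$

We fix once and for all a Schwartz function $g$ in $\PW_1$ such that $g\ge0$ on $\R$ and $g\ge1$ on $[-2,2]$. For $\nu\ge0$ we put
$$
g_\nu(\la)=g(\la-\nu)+g(\la+\nu),
$$
which is again in $\PW_1$.

We shall use unique continuation: a solution on a connected open set is zero if it vanishes on a nonempty open subset. This holds for $\Delta+V$ with $V$ complex and locally bounded \cite{Ar}. It also holds for sums of squares of analytic vector fields satisfying H\"ormander's condition \cite{Bo}.

\begin{lemma}\label{red}
Suppose that the manifold is noncompact and that $\Sigma\supset[\la_0,\infty)$. Suppose also that, for every $R>0$, every rapidly decreasing $F$ in $\cA_R$ agrees on $[\la_0,\infty)$ with a function in $\PW_R$. Then $L$ has the Paley--Wiener property.
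\end{lemma}

\begin{proof}
We first show that a function $E$ in $\cA_R$ which vanishes on $[\la_0,\infty)$ is zero. If $\vp\in\cD$, then $v=E(A)\vp$ has compact support and $\|L^kv\|_2\le\la_0^{2k}\|v\|_2$. The function
$$
V(y,\cdot)=\sum_{k\ge0}\frac{y^{2k}}{(2k)!}\,L^kv,\qquad y\in\R,
$$
solves $(\partial_y^2-L)V=0$ and vanishes outside $\R\times\supp v$. By unique continuation, applied to $\partial_y^2-\mathcal L$ on $\R\times G$ in case (S), we get $v=0$. So $E(A)=0$, and $E=0$ by continuity. Thus the hypothesis holds with $\Sigma$ in place of $[\la_0,\infty)$.

Now let $F$ be any function in $\cA_R$, $R\ge0$, and put $\gamma_\eps(\la)=g(\eps\la)/g(0)$. Then $F\gamma_\eps=\Phi_\eps|_\Sigma$ for some $\Phi_\eps$ in $\PW_{R+\eps}$. The meromorphic function $\Phi=\Phi_\eps/\gamma_\eps$ does not depend on $\eps$, because $\Sigma$ contains a half-line. Since $\gamma_\eps\to1$ locally uniformly on $\C$, the function $\Phi$ is entire and equals $F$ on $\Sigma$. It is even, so it has polynomial growth on $\R$. Hence $\Phi_\eps\to\Phi$ in $\mathcal S'(\R)$, and the Fourier transform of $\Phi$ is supported in $[-R,R]$.
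\end{proof}

\section{Waves along a minimizing geodesic}

In this section and the next we are in case (R), and $X$ is noncompact. We denote by $H^{-1}$ the dual of the Sobolev space $H^1(X)$, with norm $\|(I+A)^{-1}u\|_2$. Bounded functions of $A$ act on $H^{-1}$. Every $u$ in $H^{-1}$ has a spectral measure $\mu_u$, finite on bounded sets, such that $\|F(A)u\|_2^2=\int|F|^2\,d\mu_u$.

The next lemma allows us to read the function $h$ in \eqref{cos} from $\Phi(A)u$, up to a compact error.

\begin{lemma}\label{wave}
For every $\ell\ge1$ there exist an open set $U\subset X$, real functions $a,b$ in $C^\infty(U)$, a compactly supported $u$ in $H^{-1}$ and a continuous map $w:[-\ell,\ell]\to L^2(X)$ with the following properties.
\begin{enumerate}
\item For every $x$ in $U$ we have $d(x,\supp u)\ge|b(x)|$.
\item If $h$ in $L^2(\R)$ is supported in $[-\ell,\ell]$, then $\|a\,h(b)\|_{L^2(U)}=\|h\|_2$.
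\item If moreover $h$ is even and $\Phi$ is given by \eqref{cos}, then
$$
\Phi(A)u=a\,h(b)+\int_{-\ell}^{\ell}h(t)\,w(t)\,dt ,
$$
where $a\,h(b)$ is extended by zero outside $U$.
\item We have $\limsup_{n\to\infty}\mu_u([n,n+1])\le C_0$, where $C_0$ does not depend on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p$ in $X$. There is a geodesic ray issuing from $p$, and the cut distance is a continuous function of the direction. So there is a nonempty open set $\Theta$ of unit vectors at $p$ on which the cut distance exceeds $2\ell+3$. The map
$$
(\tau,\theta)\longmapsto\exp_p\big((\tau+\ell+2)\theta\big)
$$
is a diffeomorphism of $(-\ell-1,\ell+1)\times\Theta$ onto an open set $U$. Let $b=\tau=d(p,\cdot)-\ell-2$, and write the volume on $U$ as $J\,d\tau\,d\theta$. Then
$$
|\nabla b|=1,\qquad\nabla b=\partial_\tau,\qquad\dive\nabla b=\partial_\tau\log J .
$$
Choose a real function $\vartheta$ in $\cD(\Theta)$ with $\int\vartheta^2\,d\theta=1$, and put
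$$
a=J^{-1/2}\vartheta,\qquad u=a\,\delta(b).
$$
Here $a\,\delta(b-t)$ denotes the measure $\vp\mapsto\int(a\vp J)(t,\theta)\,d\theta$. Properties (1) and (2) are clear.

By the choice of $a$ we have $2\nabla b\cdot\nabla a+a\dive\nabla b=0$. Hence
$$
w_0(t)=\tfrac12\,a\,\big(\delta(b-t)+\delta(b+t)\big),\qquad|t|\le\ell,
$$
satisfies $w_0(0)=u$, $\partial_tw_0(0)=0$ and
$$
(\partial_t^2+L)\,w_0=f,\qquad f(t)=\tfrac12\,(La)\,\big(\delta(b-t)+\delta(b+t)\big).
$$
By the trace theorem, $w_0$ and $f$ are continuous with values in $H^{-1}$. Duhamel's formula gives $\cos(tA)u=w_0(t)+w(t)$, where
$$
w(t)=-\int_0^t\frac{\sin((t-s)A)}{A}\,f(s)\,ds .
$$
The operators $A^{-1}\sin(tA)$ map $H^{-1}$ to $L^2(X)$, and depend on $t$ in a strongly continuous way. So $w$ is continuous with values in $L^2(X)$. Integrating against $h$ we obtain (3).

Finally, let $k$ correspond to $g$ under \eqref{cos}. Then $2k(t)\cos(nt)$ corresponds to $g_n$. By (2), (3) and the Riemann--Lebesgue lemma,
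$$
\mu_u([n,n+1])^{1/2}\le\|g_n(A)u\|_2\le2\|k\|_2+o(1)\qquad\text{as }n\to\infty .
$$
This proves (4).
\end{proof}

\section{A criterion for the Paley--Wiener property}

\begin{theorem}\label{crit}
Let $X$ be a connected, complete, noncompact Riemannian manifold and let $L$ be as in {\rm(R)}. Suppose that $\Sigma=[\la_0,\infty)$. The following conditions are equivalent.
\begin{enumerate}
\item $L$ has the Paley--Wiener property;
\item for every $R$ there is a constant $C_R$ such that every bounded $F$ in $\cA_R$ is Lipschitz on $\Sigma$, with constant at most $C_R\sup_\Sigma|F|$;
\item for every $R$ the set $\{F\in\cA_R:\sup_\Sigma|F|\le1\}$ is uniformly equicontinuous on $\Sigma$.
\end{enumerate}
\end{theorem}

The main implication is $(3)\Rightarrow(1)$, and we prepare it with three auxiliary results. We fix $R>0$. In the first two of them we assume (3).

We extend a function $F$ on $\Sigma$ to an even function on $\R$ by
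$$
F^\sharp(\la)=F(\tilde\la),\qquad\tilde\la=\max(|\la|,\la_0).
$$
For a function $E$ on $\R$ we put
$$
\|E\|_*^2=\sum_{n\in\Z}\ \sup_{[n,n+1]}|E|^2 ,
$$
so that $\|E\|_2\le\|E\|_*$. Let $\cB$ be the space of all $F$ in $\cA_R$ with $\|F^\sharp\|_*<\infty$. It is complete for this norm.

\begin{lemma}\label{loc}
There are a constant $C$ and a bounded function $\omega$ on $\R$, tending to $0$ at the origin, such that for all $F$ in $\cB$
\begin{align}
\|F^\sharp(\cdot+\tau)-F^\sharp\|_*&\le\omega(\tau)\,\|F^\sharp\|_*\qquad\forall\tau\in\R,\label{transl}\\
\|F^\sharp\|_*&\le C\,\|F\|_{L^2(\Sigma)} .\label{equiv}
\end{align}
In particular $\cB$ is a Hilbert space for the norm of $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
Put
$$
m(\nu)=\sup_{\la\in\R}\,(1+|\la-\nu|)^{-2}\,|F^\sharp(\la)| .
$$
Young's inequality on $\Z$ gives $\|m\|_*\le C\|F^\sharp\|_*$. Moreover $m(\tilde\nu)\le Cm(\nu)$.

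If $\nu\in\Sigma$, the product $Fg_\nu$ is in $\cA_{R+1}$ and is bounded by $Cm(\nu)$. The functions $g_\nu$ are uniformly Lipschitz, and $g_\nu\ge1$ on $[\nu-2,\nu+2]$. We apply condition (3) to $Fg_\nu$ and divide by $g_\nu$. This gives a function $\omega_1$, independent of $F$ and tending to $0$ at $0$, such that
\begin{equation}\label{point}
|F^\sharp(\nu')-F^\sharp(\nu)|\le\omega_1(\delta)\,m(\nu)\qquad\text{if }|\nu'-\nu|\le\delta\le1 .
\end{equation}
We have proved this for $\nu,\nu'$ in $\Sigma$. It extends to all real $\nu,\nu'$, after multiplying $\omega_1$ by a constant, because $\nu\mapsto\tilde\nu$ is $1$-Lipschitz. Now \eqref{transl} follows for $|\tau|\le1$, and for $|\tau|>1$ it holds with $\omega(\tau)=3$.

Averaging \eqref{point} over $\nu'$ in $[\tilde\nu,\tilde\nu+\delta]$, we obtain
$$
|F^\sharp(\nu)|\le\omega_1(\delta)\,m(\tilde\nu)+\delta^{-1/2}\,\|F\|_{L^2(\tilde\nu,\tilde\nu+\delta)} .
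$$
Hence
$$
\|F^\sharp\|_*\le C\omega_1(\delta)\|F^\sharp\|_*+C\delta^{-1/2}\|F\|_{L^2(\Sigma)} .
$$
For small $\delta$ the first term on the right can be absorbed.
\end{proof}

Let $\cP$ be the space of restrictions to $\Sigma$ of the functions in $\PW_R\cap L^2(\R)$. Such a function has its derivative in $L^2(\R)$, so $\cP\subset\cB$.

\begin{proposition}\label{fred}
The space $\cP$ has finite codimension in $\cB$.
\end{proposition}

\begin{proof}
For $F$ in $\cB$, let $h$ be the even function in $L^2(\R)$ which corresponds to $F^\sharp$ under \eqref{cos}, and put
$$
\Pi F(\la)=\int_{-R}^Rh(t)\cos(t\la)\,dt\qquad\forall\la\in\Sigma .
$$
Then $\Pi$ is a bounded operator on $\cB$ with range in $\cP$, and
$$
\|F-\Pi F\|_{L^2(\Sigma)}\le C\,\|h\|_{L^2(R,\infty)} .
$$
It suffices to prove that $I-\Pi$ is compact, because then the range of $\Pi$ has finite codimension. So let $F_k\to0$ weakly in $\cB$, with $\|F_k^\sharp\|_*\le1$, and let $h_k$ correspond to $F_k^\sharp$. We must show that
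\begin{equation}\label{goal}
\lim_{k\to\infty}\|h_k\|_{L^2(R,\infty)}=0 .
\end{equation}
Note that $h_k\to0$ weakly in $L^2(\R)$. Also $F_k^\sharp\to0$ pointwise, hence locally uniformly by (3).

Let $\ell>R+1$. Put $\psi=g/\!\int g$ and $\psi_\ell(\tau)=\ell\,\psi(\ell\tau)$, and write
$$
F_k^\sharp=\Phi_k+E_k,\qquad\Phi_k=F_k^\sharp*\psi_\ell .
$$
The function $\Phi_k$ corresponds under \eqref{cos} to an even function $h_{k,\ell}$ supported in $[-\ell,\ell]$, and $h_{k,\ell}\to0$ weakly as $k\to\infty$. The functions $E_k$ tend to $0$ locally uniformly. By \eqref{transl},
\begin{equation}\label{tail}
\|h_k-h_{k,\ell}\|_2\le\|E_k\|_*\le\eps_\ell,\qquad\eps_\ell=\int_\R\psi(\tau)\,\omega(-\tau/\ell)\,d\tau ,
\end{equation}
and $\eps_\ell\to0$ as $\ell\to\infty$.

Take $U,a,b,u,w$ from Lemma~\ref{wave}. By part (4) of that lemma and the local uniform convergence of $E_k$,
\begin{equation}\label{error}
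\limsup_{k\to\infty}\|E_k(A)u\|_2^2\le\limsup_{k\to\infty}\sum_{n\ge0}\mu_u([n,n+1])\sup_{[n,n+1]}|E_k|^2\le C_0\,\eps_\ell^2 .
\end{equation}

The distribution $u$ is a limit in $H^{-1}$ of test functions supported arbitrarily close to $\supp u$. Since $F_k\in\cA_R$, part (1) of the lemma shows that $F_k(A)u=0$ on $\{x\in U:b(x)>R\}$. On that set part (3) gives
$$
a\,h_{k,\ell}(b)=-E_k(A)u-\int_{-\ell}^\ell h_{k,\ell}(t)\,w(t)\,dt .
$$
By part (2), the $L^2$ norm of the left-hand side over that set is $\|h_{k,\ell}\|_{L^2(R,\infty)}$. The operator $h\mapsto\int h(t)w(t)\,dt$ is Hilbert--Schmidt from $L^2(-\ell,\ell)$ to $L^2(X)$, so the last term tends to $0$ in norm. From \eqref{tail} and \eqref{error} we conclude that
$$
\limsup_{k\to\infty}\|h_k\|_{L^2(R,\infty)}\le\big(1+C_0^{1/2}\big)\,\eps_\ell .
$$
Since $C_0$ does not depend on $\ell$, this proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{div}
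Let $F$ be in $\cA_R$ and $z$ in $\C$. If $(\la^2-z)F$ is in $\PW_R|_\Sigma$, then so is $F$.
\end{lemma}

\begin{proof}
Let $(\la^2-z)F=\Phi|_\Sigma$ with $\Phi$ in $\PW_R$. Write $\Phi=c+(\la^2-z)\Psi$, where $c=\Phi(\sqrt z)$ and $\Psi\in\PW_R$. Then
$$
(\la^2-z)(F-\Psi)=c\qquad\text{on }\Sigma ,
$$
and it suffices to show that $c=0$.

Fix $x$ in $X$. Let $\Omega$ be a connected, relatively compact, smooth domain containing the closed ball $\overline B(x,R+1)$. Its boundary is not empty, because $X$ is noncompact. The Dirichlet problem for $L-z$ on $\Omega$ either has a nonzero kernel or is solvable for all smooth boundary data. In both cases there is a nonzero solution $f$ of $(L-z)f=0$ in $\Omega$. By unique continuation, there is $\vp$ in $\cD(B(x,1))$ with $\int\vp f\ne0$.

The function $v=(F-\Psi)(A)\vp$ is in $\cD(\Omega)$, and $(L-z)v=c\,\vp$. Therefore
\[
c\int\vp f=\int v\,(L-z)f=0 .\qedhere
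\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Assume (3), and let $F$ in $\cA_R$ be rapidly decreasing. All the functions $\la^{2j}F$ are in $\cB$. By Proposition~\ref{fred} there is a nonzero polynomial $q$ such that $q(\la^2)F\in\cP$. We remove the linear factors of $q$ one at a time by Lemma~\ref{div}, and find that $F\in\PW_R|_\Sigma$. Now (1) follows from Lemma~\ref{red}.

Assume (1). The functions in $\PW_R$ which are bounded on $\R$ form a Banach space for the supremum norm. Restriction to $\Sigma$ is a continuous bijection of this space onto the Banach space of bounded functions in $\cA_R$. Its inverse is bounded by the open mapping theorem. So (2) follows from Bernstein's inequality $\|\Phi'\|_\infty\le R\|\Phi\|_\infty$.

Clearly (2) implies (3).
\end{proof}

\section{Cylinders}

By a \emph{cylinder} we mean a manifold $X=M\times\R$, with $M$ compact and connected, together with a Riemannian metric which is invariant under translations in the second variable $s$. The metric need not be a product, and $M$ may be a point.

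\begin{theorem}\label{cyl}
Let $X$ be a cylinder and let $L=\Delta+W$ be as in {\rm(R)}, with $W$ independent of $s$. Then $\Sigma$ is a half-line and $L$ has the Paley--Wiener property.
\end{theorem}

We first reduce $L$ by the Fourier transform in $s$. Completing the square, we write the dual metric as
$$
|\xi+r\,ds|^2=|\xi+r\alpha|^2+r^2v,\qquad\xi\in T^*M,\ r\in\R ,
$$
where $\alpha$ is a real $1$-form and $v$ is a positive function on $M$. The volume is the product of $ds$ and a smooth measure on $M$. So $L$ is the direct integral of the nonnegative elliptic operators $L_r$ on $L^2(M)$ with quadratic forms
$$
Q_r(f)=\int_M\Big(|df+irf\alpha|^2+(r^2v+W)\,|f|^2\Big).
$$

Let $e(r)\ge0$ be the square root of the lowest eigenvalue of $L_r$. The function $e$ is continuous, and it is even by complex conjugation. It tends to infinity because $v_0=\min v$ is positive. Therefore
$$
\Sigma=e\big([0,\infty)\big)=[\min e,\infty).
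$$

The $L_r$ form a self-adjoint analytic family with compact resolvent. By Rellich's theorem \cite[Chapter VII, \S3]{Ka}, outside a discrete set of values of $r$ the function $e^2$ is analytic and has locally a unit eigenvector $\psi_r$ depending analytically on $r$.

\begin{lemma}\label{speed}
There is $r_1\ge0$ such that
$$
e(r')-e(r)\ge\tfrac12\sqrt{v_0}\,(r'-r)\qquad\text{if }r'\ge r\ge r_1 .
$$
\end{lemma}

\begin{proof}
Choose $x_0$ in $M$ with $v(x_0)=v_0$, and a real function $\phi$ on $M$ with $d\phi=\alpha$ at $x_0$. If $\chi$ is real and $\|\chi\|_2=1$, then
$$
Q_r(\chi e^{-ir\phi})=r^2\int_M\chi^2\big(|\alpha-d\phi|^2+v\big)+O(1).
$$
Taking $\chi$ supported closer and closer to $x_0$, we see that $e(r)^2=v_0r^2+o(r^2)$. Since $Q_r(\psi_r)=e(r)^2$, it follows that
$$
\|d\psi_r+ir\psi_r\alpha\|_2=o(r)\qquad\text{as }r\to\infty .
$$
Outside the discrete set we can differentiate the eigenvalue:
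$$
(e^2)'(r)=2\,\mathrm{Re}\,\langle i\psi_r\alpha,\,d\psi_r+ir\psi_r\alpha\rangle+2r\int_Mv\,|\psi_r|^2\ge2v_0r-o(r).
$$
Thus $e'(r)\ge\sqrt{v_0}-o(1)$.
\end{proof}

\begin{lemma}\label{bern}
Let $c=\sup_X|ds|$. If $F\in\cA_R$ and $\sup_\Sigma|F|\le1$, then $F\circ e$ is Lipschitz with constant $cR$.
\end{lemma}

\begin{proof}
The operator $F(A)$ is the direct integral of the operators $T_r=F(\sqrt{L_r})$. They are normal, have norm at most $1$, and are strongly continuous in $r$.

Let $f,f'$ be unit vectors in $C^\infty(M)$. If the supports of $\vp,\vp'\in\cD(\R)$ are more than $cR$ apart, then
$$
\langle F(A)(f\otimes\vp),f'\otimes\vp'\rangle=0 .
$$
This says that the bounded continuous function $r\mapsto\langle T_rf,f'\rangle$ has Fourier transform supported in $[-cR,cR]$. By Bernstein's inequality,
$$
\|T_r-T_{r'}\|\le cR\,|r-r'| .
$$
On an interval where $\psi_r$ is defined,
$$
\big(F(e(r))-F(e(r'))\big)\,\langle\psi_r,\psi_{r'}\rangle=\big\langle(T_r-T_{r'})\psi_r,\psi_{r'}\big\rangle .
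$$
We let $r'\to r$. The Dini derivatives of $F\circ e$ are then at most $cR$ in modulus outside a discrete set. Since $F\circ e$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyl}]
We check condition (3) of Theorem~\ref{crit}. Let $\mathcal U$ be the set of $F$ in $\cA_R$ with $\sup_\Sigma|F|\le1$. By the two lemmas, the functions in $\mathcal U$ are uniformly Lipschitz on $[e(r_1),\infty)$.

Let $I=e([0,r_1])$. The map $F\mapsto F\circ e$ is an isometry of $C(I)$ into $C([0,r_1])$. By Lemma~\ref{bern} and the Arzel\`a--Ascoli theorem, the image of $\mathcal U$ is totally bounded. So $\mathcal U$ is totally bounded in $C(I)$, and hence uniformly equicontinuous on $I$.

The two intervals $I$ and $[e(r_1),\infty)$ meet and cover $\Sigma$. This proves (3).
\end{proof}

\section{Homogeneous spaces}

We can now state the main result.

\begin{theorem}\label{main}
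Let $Y$ be a connected noncompact homogeneous Riemannian manifold, let $F$ be a continuous function of polynomial growth on the spectrum of $\sqrt\Delta$, and let $R\ge0$. The following conditions are equivalent.
\begin{enumerate}
\item The kernel of $F(\sqrt\Delta)$ is supported in $\{(x,y):d(x,y)\le R\}$;
\item $F$ is the restriction of an even entire function satisfying \eqref{pw}.
\end{enumerate}
Moreover, the function in {\rm(2)} is unique.
\end{theorem}

We deduce it from a statement about case (S). Let $P$ be a closed subgroup of $G$ and let $\beta:P\to\R$ be a continuous surjective homomorphism, with kernel $P_0$. We call $(P,\beta)$ \emph{admissible} if $P$ is amenable, $P\backslash G$ is compact, and $H\cap x^{-1}Px$ does not depend on $x\in G$. The last condition is void when $H$ is trivial.

\begin{theorem}\label{sub}
Let $L$ be a sublaplacian on $G/H$ as in {\rm(S)}. Suppose that there is an admissible pair $(P,\beta)$ such that
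\begin{equation}\label{ell}
\fd+\fh+\Ad(x^{-1})\,\fp_0=\fg\qquad\forall x\in G,
\end{equation}
where $\fp_0$ is the Lie algebra of $P_0$. Then $\Sigma$ contains a half-line and $L$ has the Paley--Wiener property.
\end{theorem}

The hypothesis is satisfied in the following cases.
\begin{enumerate}
\item[(a)] The group $G$ is noncompact and $\fd+\fh=\fg$. This follows from Lemma~\ref{struct} below.
\item[(b)] The group $G$ is amenable and has $\R$ as a quotient, and $L$ is arbitrary. Take $P=G$. This covers the sublaplacian on $H_n$.
\item[(c)] The group $G$ is noncompact semisimple with finite centre, $H$ is trivial, and $\fd$ contains the space $\mathfrak s$ of a Cartan decomposition $\fg=\mathfrak k+\mathfrak s$. The inner product on $\fd$ is arbitrary. Take for $P$ a minimal parabolic subgroup, and use $G=PK$ and $\fg=\mathfrak s+\mathfrak m+\mathfrak n$.
\end{enumerate}

\begin{lemma}\label{struct}
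If $G$ is noncompact, there is an admissible pair.
\end{lemma}

\begin{proof}
It suffices to find closed subgroups $N\subset P$ with the following properties: $N$ is normal in $G$; $P$ is solvable and cocompact; and $P/N$ has $\R$ as a quotient but no nontrivial compact subgroup. Indeed, the compact group $H\cap x^{-1}Px$ is then equal to $H\cap N$.

Let $S$ be the radical of $G$. Suppose first that $G/S$ is noncompact. Then its adjoint group $\overline G$ is a noncompact semisimple group with trivial centre. Let $N$ be the kernel of $G\to\overline G$, and let $P$ be the preimage of the solvable factor in an Iwasawa decomposition of $\overline G$.

Suppose next that $G/S$ is compact. Put $S_0=S$ and $S_{k+1}=\overline{[S_k,S_k]}$. These groups are connected and normal in $G$, and they are eventually trivial. Let $k$ be the first index such that $S_k/S_{k+1}$ is noncompact, and put $P=S_k$. Then $P$ is cocompact, and $S_k/S_{k+1}$ is the product of a torus and a nonzero vector group. The preimage $N$ of the torus is characteristic in $P$, hence normal in $G$.
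\end{proof}

\begin{proposition}\label{transf}
Under the hypotheses of Theorem~\ref{sub}, the space $X=P_0\backslash G/H$ is a cylinder, and carries an operator $L_X$ as in Theorem~\ref{cyl} with the following properties.
\begin{enumerate}
\item The spectrum $\Sigma_X$ of $A_X=\sqrt{L_X}$ is contained in $\Sigma$.
\item If $F$ is in the space $\cA_R$ of $L$ and vanishes at infinity, then $F|_{\Sigma_X}$ is in the space $\cA_R$ of $L_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The cylinder.} The homomorphism $\beta$ is trivial on compact subgroups. So $H$ acts on $P_0\backslash G$ and on $P\backslash G$ with one and the same stabilizer at every point. Thus $X$ and $M=P\backslash G/H$ are connected manifolds, and $M$ is compact. The left action of $P/P_0\simeq\R$ makes $X$ a principal $\R$-bundle over $M$, and such a bundle is trivial.

Let $\pi$ be the unitary representation of $G$ by right translations on the square-integrable half-densities on $P_0\backslash G$. Its $H$-fixed vectors are identified with the square-integrable half-densities on $X$. On them $d\pi(\mathcal L)$ acts as a real, symmetric, nonnegative differential operator $L_X$ which commutes with $\R$.

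Let $q:G\to X$ be the projection. The principal symbol of $L_X$ at $q(x)$ is
$$
\xi\longmapsto\sum_j\big\langle\xi,dq_x(X_j)\big\rangle^2 .
$$
The kernel of $dq_x$ is $\fh+\Ad(x^{-1})\fp_0$, so the symbol is positive definite by \eqref{ell}. It therefore defines an $\R$-invariant Riemannian metric on $X$, and the projection $G/H\to X$ does not increase distances. We use the Riemannian volume to identify half-densities with functions. Then $L_X$ and $\Delta$ are real and symmetric and have the same principal symbol. Hence $L_X=\Delta+W$, with $W$ independent of $s$.

\smallskip
\emph{Proof of} (1). Let $\rho$ be the right regular representation of $G$. Since $P_0$ is amenable, its trivial representation is weakly contained in its regular representation. Induction preserves weak containment, so $\pi$ is weakly contained in $\rho$ (see \cite[Appendices F and G]{BHV}). Thus there is a $*$-homomorphism $\sigma$, defined on the norm closure of $\rho(L^1(G))$, such that
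$$
\sigma(\rho(f))=\pi(f)\qquad\forall f\in L^1(G).
$$

Let $p_t\in L^1(G)$ be the heat kernel of $\mathcal L$. In every unitary representation it acts as the heat semigroup of the image of $\mathcal L$ (see \cite{LM}). Let $m_H$ be the normalized Haar measure of $H$. It commutes with $\mathcal L$, so
$$
\rho(p_t*m_H)=e^{-tL}\oplus0,\qquad\pi(p_t*m_H)=e^{-tL_X}\oplus0 ,
$$
where the first summand is the space of $H$-fixed vectors. By the Stone--Weierstrass theorem,
\begin{equation}\label{sigma}
\sigma\big(F(A)\oplus0\big)=F(A_X)\oplus0\qquad\forall F\in C_0\big([0,\infty)\big).
\end{equation}
In particular $F(A)=0$ implies $F(A_X)=0$. This proves (1).

\smallskip
\emph{Proof of} (2). The operator $F(A)\oplus0$ commutes with left translations. It has the form $\rho(K)$, where $K$ is a distribution supported in the compact set
$$
D=\{y\in G:d(eH,yH)\le R\}.
$$
If $f\in\cD(G)$, then $K*f\in\cD(G)$, and \eqref{sigma} gives
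$$
\big(F(A_X)\oplus0\big)\,\pi(f)=\pi(K*f).
$$
The distance in $X$ between $q(x)$ and $q(xy)$ is at most $R$ for all $x$ in $G$ and $y$ in $D$. Letting $f$ run through an approximate identity with shrinking supports, we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
By Theorem~\ref{cyl} and Proposition~\ref{transf}, the set $\Sigma_X$ is a half-line contained in $\Sigma$. By the same results, every rapidly decreasing $F$ in $\cA_R$ agrees on $\Sigma_X$ with a function in $\PW_R$. Now apply Lemma~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $Y=G/H$, where $G$ is the identity component of the isometry group. Then $G$ is noncompact and $H$ is compact. Let $\fd$ be an $\Ad(H)$-invariant complement of $\fh$, with the inner product given by the metric. By Lemma~\ref{struct} and Theorem~\ref{sub}, the operator $L=-\sum X_j^2$ has the Paley--Wiener property.

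The Riemannian volume is a multiple of the image of the left Haar measure. That measure is $\chi$ times the right Haar measure, where $\chi$ is a positive character of $G$, trivial on $H$. The functions $\kappa_j=X_j\log\chi$ are constant, and $\Delta=-\sum(X_j+\kappa_j)X_j$. Hence
$$
\chi^{1/2}\,\Delta\,\chi^{-1/2}=L+\kappa,\qquad\kappa=\tfrac14\sum_j\kappa_j^2 .
$$
Conjugation by $\chi^{1/2}$ does not change the support of a kernel. The map which sends $\Phi$ to $\la\mapsto\Phi(\sqrt{\la^2+\kappa})$ is a bijection of $\PW_R$. So $\Delta$ has the Paley--Wiener property. The extension is unique because the spectrum contains a half-line.
\end{proof}

\section{Consequences and counterexamples}

\subsection{The algebra of multipliers}
In this subsection $L$ is the Laplacian of Theorem~\ref{main} or a sublaplacian as in Theorem~\ref{sub}. Let $R(F)\in[0,\infty]$ be the supremum of $d(x,y)$ on the support of the kernel of $F(A)$.

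\begin{corollary}
Formula \eqref{cos} defines an isomorphism from the convolution algebra of even compactly supported distributions on $\R$ onto $\bigcup_R\cA_R$. Moreover:
\begin{enumerate}
\item $R(F_1F_2)=R(F_1)+R(F_2)$ for all nonzero $F_1,F_2$ in $\bigcup_R\cA_R$;
\item if $F$ is continuous and of polynomial growth, and $F(A)$ is a differential operator, then $F(A)$ is a polynomial in $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion restates the Paley--Wiener property, which also shows that $R(F)=\max\supp h$. Then (1) is the theorem of supports of Titchmarsh and Lions, and (2) is the case $R=0$.
\end{proof}

The real variable formula which serves as a model in \cite{ADR} takes the following form.

\begin{corollary}
Let $F$ be a nonzero even Schwartz function on $\R$. Suppose that $\Sigma=[0,\infty)$ or that $F$ is real analytic. Then for every $p$ in $[1,\infty]$
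$$
\lim_{k\to\infty}\|F^{(k)}\|_{L^p(\R)}^{1/k}=R(F).
$$
\end{corollary}

\begin{proof}
By \cite{AdJ,Ba}, the limit is the radius of the support of the Fourier transform of $F$, whether finite or not. Under either hypothesis, $F$ agrees on $\Sigma$ with a function in $\PW_R$ only if it agrees with it on all of $\R$.
\end{proof}

\subsection{Manifolds with a homogeneous limit}
Let $X$ and $Y$ be connected complete Riemannian manifolds of the same dimension. We say that $X$ is a \emph{limit} of $Y$ if there are embeddings $\iota_k$ of the balls $B(x_0,k)$ of $X$ into $Y$ such that the pulled back metrics converge to the metric of $X$, with all derivatives, on compact sets.

\begin{corollary}
Suppose that $Y$ has a limit $X$ which is a cylinder or a noncompact homogeneous manifold. Then the Laplacian of $Y$ has the Paley--Wiener property.
\end{corollary}

\begin{proof}
The manifold $Y$ is noncompact, because $X$ has infinite volume. For $u$ in $\cD(X)$ and $k$ large, put $J_ku=u\circ\iota_k^{-1}$. The wave $\cos(tA_X)u$ is smooth and compactly supported. So Duhamel's formula gives
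$$
\|\cos(tA_Y)J_ku-J_k\cos(tA_X)u\|_2\to0 ,
$$
locally uniformly in $t$. The Schwartz functions in $\bigcup_R\PW_R$ are dense in $C_0([0,\infty))$. Hence, for every $F$ in the latter space,
$$
\langle F(A_Y)J_ku,J_kv\rangle\longrightarrow\langle F(A_X)u,v\rangle\qquad\forall u,v\in\cD(X).
$$
In particular $\Sigma_X\subset\Sigma_Y$. If the supports of $u$ and $v$ are more than $R$ apart, so are those of $J_ku$ and $J_kv$ for large $k$. Thus a rapidly decreasing function in the space $\cA_R$ of $Y$ restricts to a function in the space $\cA_R$ of $X$. We conclude by Theorem~\ref{cyl} or Theorem~\ref{main}, and Lemma~\ref{red}.
\end{proof}

One asymptotically Euclidean, hyperbolic or cylindrical end is therefore enough. Nothing is required of the other ends.

\subsection{The hypotheses}

\begin{remark}\label{r1}
Neither noncompactness nor homogeneity can be omitted from Theorem~\ref{main}. Let $Z$ be a complete manifold of positive dimension whose Laplacian has discrete spectrum $\{\mu_k\}$. On $Z\times(\R/2\pi\Z)$ consider the Laplacian $\Delta_Z-c\,\partial_\theta^2$, where $c>0$. For all but countably many $c$, the eigenvalue $\mu_k+cm^2$ determines $m^2$. So
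$$
F\big(\sqrt{\mu_k+cm^2}\big)=m^2
$$
defines a continuous function of polynomial growth on the spectrum, and $F(A)=-\partial_\theta^2$. Thus $F\in\cA_0$. But $F$ is nonzero and has infinitely many zeros, so it is not a polynomial.

If $Z$ is a circle, we obtain a compact homogeneous counterexample. If $Z$ is noncompact, we obtain a complete noncompact one.
\end{remark}

\begin{remark}\label{r2}
Continuity cannot be replaced by measurability. Let $G$ be the quotient of $H_n$ by a discrete central subgroup, chosen so that the central frequencies are the integers. At a frequency $k\ne0$ the spectrum of the sublaplacian consists of the eigenvalues $|k|(2j+n)$, $j\ge0$. At frequency $0$ it is absolutely continuous.

Let $F$ be the characteristic function of $\{\la:\la^2\notin\Z\}$. Then $F(A)$ is the average over the centre, and its kernel has compact support. However, $F$ does not agree almost everywhere with a continuous function, for the spectral measure of $A$.

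The same example works for the Riemannian Laplacian obtained by adding $-T^2$, where $T$ is the central derivative.
\end{remark}

\begin{remark}\label{r3}
We do not know whether every sublaplacian on every noncompact connected Lie group has the Paley--Wiener property. Without \eqref{ell}, the operator on the cylinder is only subelliptic. The function $e(r)$ may then grow like a power of $r$ with exponent less than $1$. In that case Lemma~\ref{speed} fails, and Lemma~\ref{bern} no longer gives uniform equicontinuity at high frequencies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AdJ} N.~B. Andersen, M. de Jeu, Real Paley--Wiener theorems and local spectral radius formulas, \emph{Trans. Amer. Math. Soc.} 362 (2010), 3613--3640.

\bibitem{ADY} J.-Ph. Anker, E. Damek, C. Yacoub, Spherical analysis on harmonic $AN$ groups, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 23 (1996), 643--679.

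\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{ADR} F. Astengo, B. Di Blasio, F. Ricci, Paley--Wiener theorems for the $\mathrm U(n)$-spherical transform on the Heisenberg group, arXiv:1303.0997.

\bibitem{Ba} H.~H. Bang, A property of infinitely differentiable functions, \emph{Proc. Amer. Math. Soc.} 108 (1990), 73--76.

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.

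\bibitem{Ga} R. Gangolli, On the Plancherel formula and the Paley--Wiener theorem for spherical functions on semisimple Lie groups, \emph{Ann. of Math.} 93 (1971), 150--165.

\bibitem{GL} I.~M. Gelfand, B.~M. Levitan, On the determination of a differential equation from its spectral function, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 309--360.

\bibitem{He} S. Helgason, An analogue of the Paley--Wiener theorem for the Fourier transform on certain symmetric spaces, \emph{Math. Ann.} 165 (1966), 297--308.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ko} T.~H. Koornwinder, A new proof of a Paley--Wiener type theorem for the Jacobi transform, \emph{Ark. Mat.} 13 (1975), 145--159.

\bibitem{LM} J. Ludwig, D. M\"uller, Sub-Laplacians of holomorphic $L^p$-type on rank one $AN$-groups and related solvable groups, \emph{J. Funct. Anal.} 170 (2000), 366--427.

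\bibitem{MRT} A. Martini, F. Ricci, L. Tolomeo, Convolution kernels versus spectral multipliers for sub-Laplacians on groups of polynomial growth, \emph{J. Funct. Anal.} 277 (2019); arXiv:1805.04189.

\bibitem{Me} R. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, in \emph{Hyperbolic Equations and Related Topics}, Academic Press, 1986, 181--192.

\bibitem{PS} N. Peyerimhoff, E. Samiou, Integral geometric properties of non-compact harmonic spaces, \emph{J. Geom. Anal.} 25 (2015), 122--148.

\end{thebibliography}

\end{document}
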